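# Kapustin–Witten instantons by a damped Newton iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taubes proved that the $\mathbb R$-invariant Kapustin–Witten equations on $(0,\infty)\times\mathbb R^2\times\mathbb R$ have a family of solutions, parametrized by $\mathbb C^{p-1}\times\mathbb C^*$, that interpolate between Witten's model solutions of charges $m+2p$ and $m$. We give a short, self-contained proof, with explicit rates of convergence and a pointwise curvature bound. It uses only the maximum principle and textbook linear elliptic theory.

## 1. Introduction

### 1.1 The theorem

Let $X=(0,\infty)\times\mathbb C$, with coordinates $t$ and $z=z_1+iz_2$, and put $x=(t^2+|z|^2)^{1/2}$. On the product $SU(2)$ bundle over $X\times\mathbb R$ we consider pairs $\Psi=(A,\mathfrak a)$ of the form
$$A=A_t\,dt+A_1dz_1+A_2dz_2,\qquad \mathfrak a=\mathfrak a_1dz_1+\mathfrak a_2dz_2+\mathfrak a_3dx_3,$$
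whose coefficients are smooth maps $X\to\mathfrak{su}(2)$. Let $\nabla$ and $F$ be the covariant derivative and curvature of $A$, and let $\varphi=\mathfrak a_1-i\mathfrak a_2$. The $\mathbb R$-invariant Kapustin–Witten equations [T, (1.3)] are
$$F_{t1}=\nabla_2\mathfrak a_3,\quad F_{t2}=-\nabla_1\mathfrak a_3,\quad(\nabla_1+i\nabla_2)\varphi=0,\quad\nabla_t\varphi=i[\mathfrak a_3,\varphi],\tag{1}$$
$$\nabla_t\mathfrak a_3-F_{12}+[\mathfrak a_1,\mathfrak a_2]=0.\tag{2}$$

Put $E_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $E_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. As a basis of $\mathfrak{su}(2)$ take $\sigma_1=E_--E_+$, $\sigma_2=-i(E_++E_-)$ and $\sigma_3=\operatorname{diag}(-i,i)$. For an integer $n\ge0$, and with $\sinh\Theta=t/|z|$, let
$$N_n=\frac{(x+t)^{n+1}-(x-t)^{n+1}}{2(n+1)}=\frac{|z|^{n+1}\sinh((n+1)\Theta)}{n+1}.$$
Witten's model solution $\Psi^{(n)}$ (see [W] and [T, (1.5)]) is
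$$A=\tfrac12(\partial_1\log N_n\,dz_2-\partial_2\log N_n\,dz_1)\sigma_3,\qquad \mathfrak a_3=-\tfrac12(\partial_t\log N_n)\sigma_3,\qquad\varphi=\frac{z^n}{N_n}E_+ .$$
In particular $\Psi^{(0)}$ is the Nahm pole: $A=0$ and $\mathfrak a_j=-\sigma_j/2t$.

**Theorem 1.** *Let $m\ge0$ and $p\ge1$ be integers, and let $k=m+2p$. To each*
$$q=c_1z^{-1}+\dots+c_pz^{-p},\qquad(c_1,\dots,c_p)\in\mathbb C^{p-1}\times\mathbb C^*,$$
*one can assign a smooth solution $\Psi_q=(A,\mathfrak a)$ of (1)–(2) with the following properties. There are a constant $C$ and gauge transformations $V:X\to SU(2)$ and $Z:\{t\le|z|\}\to SU(2)/\{\pm1\}$ such that*

* (a) $t|\Psi_q-\Psi^{(k)}|\le Ct$ *where* $t\le\frac12$;
* (b) $t|\Psi_q-V\cdot\Psi^{(m)}|+\big|\log(|\varphi|/|\varphi^{(m)}|)\big|\le C/t$ *where* $t\ge2$;
* (c) $t|\Psi_q-Z\cdot\Psi^{(0)}|\le C(t/x)^{7/4}$ *where* $t\le|z|$;
* (d) $t|\mathfrak a|\le C$ *and* $t^2|F|\le C(t/x)^{7/4}$ *on* $X$.

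*Moreover, $\Psi_q$ and $\Psi_{q'}$ are gauge equivalent only if $q=q'$.*

This contains all of Theorem 1 of [T]. Parts (a)–(c) give the three uniform limits [T, (1.10)]. The conditions [T, (1.9)] also follow. By (d), $t|\mathfrak a|$ is bounded above. By (c), it is bounded away from zero where $|z|/t$ is large. Finally, for every $r>0$, (d) gives
$$\int_{|z|>r}|F|^2\le C^2\int_{|z|>r}\Big(\int_0^\infty\frac{t^{-1/2}\,dt}{(t^2+|z|^2)^{7/4}}\Big)dz_1dz_2=C'\int_{|z|>r}\frac{dz_1dz_2}{|z|^3}=\frac{2\pi C'}{r}.$$

### 1.2 Earlier proofs

Gaiotto and Witten [GW] predicted these solutions, and Taubes [T] first constructed them. He deforms an approximate solution along a flow on which the error decays exponentially. Short-time existence of the flow uses a contraction mapping in a Banach space built from the Green's function. Long-time existence uses a Sobolev bootstrap and Uhlenbeck's gauge fixing. The curvature integral needs a further chain of weighted estimates.

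The simplest earlier proof I know is due to Dimakis [Di], who also allows several singular points on the boundary and classifies the solutions. Following He and Mazzeo [HM1, HM2], he constructs an approximate Hermitian metric and improves it to infinite order at the boundary. He then runs a continuity method, which relies on the elliptic theory of edge operators [M] and on nonlinear a priori estimates as in [HM2]. Sun [Su] adapted this scheme to other asymptotics at $t=\infty$.

### 1.3 What is new

The contribution of this paper is the proof of the correction step, Theorem 2 below. We use Newton's method with a fixed small step size $\varepsilon$. Three observations make it converge.

1. One explicit barrier bounds all the corrections, and the sum of these bounds does not depend on $\varepsilon$.
2. In a suitable frame, the gradient estimate for a correction is *linear* in the gradient bound for the current metric. A discrete Gronwall inequality then bounds the gradients of all the iterates, again independently of $\varepsilon$.
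3. The quadratic error of a step has the same weight as the original error.

No continuity method, flow, weighted Fredholm theory, gauge fixing or blow-up argument is needed, and no nonlinear existence theorem is quoted. The curvature bound comes from a second explicit barrier. The rates in (a)–(d) are not part of Taubes's statement. We do not reprove the additional results of [Di].

Several ideas are borrowed.

* The complex form of the equations is from [W, GW]. Identity (6) below is standard in the theory of Donaldson [Do] and Simpson [Si].
* The iteration is a discretization of Taubes's flow. The conical cutoff, the use of the potential $2/t^2$ and the idea of the inequivalence argument are also from [T].
* The two local pieces of the approximate solution are close to those in [T] and [Di].
* Controlling a Hermitian metric by a solution of a Poisson equation appears in [NR]. Observation 2 is the mechanism of Hadamard's global inverse function theorem.

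Different iteration schemes, for stable bundles on compact manifolds, appear in [CSZ, FXYY].

We take two things from linear theory [GT]. One is the solvability of the Dirichlet problem for a positive elliptic operator on a smooth bounded domain. The other is the interior gradient and Schauder estimates. All our linear systems have the scalar Laplacian as principal part.

## 2. Preliminaries

The symbols $\partial$ and $\Delta$ denote the Euclidean gradient and Laplacian on $X$, and $|\cdot|$ is the Hilbert–Schmidt norm. We write $\mathsf d(\lambda)=\operatorname{diag}(\lambda,\lambda^{-1})$, so that $\mathsf d(\lambda)E_\pm\mathsf d(\lambda)^{-1}=\lambda^{\pm2}E_\pm$.

### 2.1 The complex form of the equations

A *triple* is a collection of operators
$$\mathcal D=(\mathcal D_1,\mathcal D_2,\mathcal D_3)=(\partial_t+B_1,\ \partial_1+i\partial_2+B_2,\ B_3)$$
on $\mathbb C^2$-valued functions, where the $B_j$ are smooth complex $2\times2$ matrix functions on $X$. It can be written uniquely as
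$$\mathcal D=(\nabla_t-i\mathfrak a_3,\ \nabla_1+i\nabla_2,\ \mathfrak a_1-i\mathfrak a_2)$$
with $A$ and $\mathfrak a$ skew-Hermitian. In this way we identify pairs $\Psi$ with *traceless* triples, meaning those with $\operatorname{tr}B_j=0$.

Let $\bar{\mathcal D}_j$ be minus the formal adjoint of $\mathcal D_j$, so $\bar{\mathcal D}=(\nabla_t+i\mathfrak a_3,\nabla_1-i\nabla_2,\mathfrak a_1+i\mathfrak a_2)$. Equations (1) say that the $\mathcal D_j$ commute. Equation (2) says that the Hermitian matrix
$$M=M(\mathcal D)=\tfrac12\sum_j[\mathcal D_j,\bar{\mathcal D}_j]=i\big(\nabla_t\mathfrak a_3-F_{12}+[\mathfrak a_1,\mathfrak a_2]\big)$$
vanishes.

On matrix functions define the derivations $D_j=[\mathcal D_j,\cdot\,]$ and $\bar D_j=[\bar{\mathcal D}_j,\cdot\,]$, and the operator
$$\Delta_{\mathcal D}=\tfrac12\sum_j(D_j\bar D_j+\bar D_jD_j)=\nabla_t^2+\nabla_1^2+\nabla_2^2+\sum_j[\mathfrak a_j,[\mathfrak a_j,\cdot\,]].$$
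It preserves Hermitian matrices and traceless matrices, and it acts as $\Delta$ on scalars. By the Jacobi identity,
$$\sum_jD_j\bar D_j=\Delta_{\mathcal D}+[M,\cdot\,],\qquad\sum_j\bar D_jD_j=\Delta_{\mathcal D}-[M,\cdot\,].\tag{3}$$

A smooth map $g:X\to GL_2(\mathbb C)$ acts on triples by $(g\cdot\mathcal D)_j=g\mathcal D_jg^{-1}$. This action preserves (1), preserves tracelessness if $\det g=1$, and is the usual gauge action if $g$ is unitary. Put $h=g^\dagger g$. Taking adjoints gives
$$g^{-1}\,\overline{(g\cdot\mathcal D)}_j\,g=h^{-1}\bar{\mathcal D}_jh=\bar{\mathcal D}_j+h^{-1}(\bar D_jh),\tag{4}$$
and therefore
$$2g^{-1}M(g\cdot\mathcal D)g=2M+\sum_jD_j(h^{-1}\bar D_jh).\tag{5}$$
Multiply on the left by $h$, and use (3) and $\bar D_jh=(D_jh)^\dagger$. The result is
$$2g^\dagger M(g\cdot\mathcal D)g=\Delta_{\mathcal D}h+hM+Mh-\sum_j(D_jh)h^{-1}(D_jh)^\dagger.\tag{6}$$

For Hermitian $v$, expanding $\Delta|v|^2$ and using $|\partial|v||\le|\nabla v|$ gives Kato's inequality:
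$$\Delta|v|\ge|v|^{-1}\sum_j|[\mathfrak a_j,v]|^2-|\Delta_{\mathcal D}v|\qquad\text{where }v\ne0.\tag{7}$$

### 2.2 Weights

Define
$$\rho=\big((t+1)^2+|z|^2\big)^{1/2},\qquad\psi=t/\rho^2,\qquad b=(t/x)^{7/4}.$$
Then $\psi\le\min(\frac14,\,t,\,1/t,\,t/x)$, $\ \psi^2\le b$ and $\psi^2/t^2=\rho^{-4}$. Direct computation gives
$$\Delta\psi=-\frac{4+2t}{\rho^4},\qquad\Delta b=\frac{21}{16}\frac b{t^2}-\frac{77}{16}\frac b{x^2}\le\frac{2b}{t^2}-\frac1{2x^2},\tag{8}$$
where the inequality uses $b/t^2\ge x^{-2}$.

The sets $\{\psi\ge c\}$ with $c>0$ are compact in $X$. So the maximum principle takes the following form.

> **(MP)** If a continuous function $\eta\le C\psi$ is smooth and subharmonic wherever it is positive, then $\eta\le0$.

On the ball of radius $t(y)/2$ about a point $y\in X$, each of $t,x,\rho,\psi,b$ is within a fixed factor of its value at $y$.

Given a weight $\omega>0$, we write $f=\mathcal O(\omega)$ on a region if
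$$|\partial^jf|\le C_j\,t^{-j}\omega\quad\text{there, for every }j\ge0.$$
Such estimates can be multiplied. A function that is homogeneous of degree $d$ and smooth on a closed cone minus its vertex is $\mathcal O(x^d)$ there.

Call a triple *tame* if $B_j=\mathcal O(1/t)$ for each $j$. If $\mathcal D$ is tame and $\omega$ is bounded, the Leibniz rule gives two rules.

* **(R1)** If $g^{\pm1}=1+\mathcal O(\omega)$, then $g\cdot\mathcal D=\mathcal D+\mathcal O(\omega/t)$.
* **(R2)** If $\mathcal D'=\mathcal D+\mathcal O(\omega/t)$, then $\mathcal D'$ is tame, and its $M$ and $F$ differ from those of $\mathcal D$ by $\mathcal O(\omega/t^2)$.

### 2.3 The models

Let $\mathcal H_n=(\partial_t,\ \partial_1+i\partial_2,\ z^nE_+)$, which is a commuting triple. The triple of $\Psi^{(n)}$ is
$$\mathcal D^{(n)}=\mathsf d(N_n^{-1/2})\cdot\mathcal H_n.$$
For this triple, (2) reads $\Delta\log N_n=-|z|^{2n}/N_n^2$. This holds because $\Delta\Theta=0$ and $|\partial\Theta|=1/|z|$. The triple is tame because $N_n/t$ is smooth, positive and homogeneous of degree $n$ on $\{t\ge0\}\setminus\{0\}$.

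Split $X$ into the wedge $W=\{t\le|z|\}$ and the cone $Y=\{t\ge|z|\}$. On $Y$ we have $t\le x\le\sqrt2\,t$. On $W$ put
$$\ell_n=\log\frac{N_n}{t|z|^n}=\log\frac{\sinh((n+1)\Theta)}{(n+1)\sinh\Theta}.$$
This is a smooth even function of $t/|z|$ that vanishes at $0$, so $\ell_n=\mathcal O(t^2/x^2)$.

Let $Z=\mathsf d((z/|z|)^{k/2})$, which is defined up to sign. Then $\mathcal D^{(k)}=\mathsf d(e^{-\ell_k/2})Z\cdot\mathcal D^{(0)}$, so (R1) gives
$$\mathcal D^{(k)}=Z\cdot\mathcal D^{(0)}+\mathcal O(t/x^2)\quad\text{on }W.\tag{9}$$

## 3. From approximate to exact solutions

**Theorem 2.** *Let $\mathcal D$ be a tame traceless triple with $M(\mathcal D)=\mathcal O(\rho^{-4})$. Then there is a smooth positive Hermitian $g$ with*
$$\det g=1,\qquad M(g\cdot\mathcal D)=0,\qquad g^{\pm1}=1+\mathcal O(\psi).$$
*Suppose in addition that the fields $\mathfrak a_j$ of $\mathcal D$ satisfy*
$$\sum_j|[\mathfrak a_j,v]|^2\ge(2t^{-2}-Cx^{-2})|v|^2\quad\text{for all traceless Hermitian }v.\tag{10}$$
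*Then also $g^{\pm1}=1+\mathcal O(b)$.*

There is no smallness assumption on $M(\mathcal D)$. The proof uses two linear lemmas.

**Lemma 3.** *Let $\mathcal D$ be any triple, and let $f$ be smooth and Hermitian with $|f|\le4a\rho^{-4}$ for a constant $a>0$. Then $\Delta_{\mathcal D}v=f$ has a smooth Hermitian solution on $X$ with $|v|\le a\psi$.*

*Proof.* On a smooth domain $\Omega\Subset X$, the operator $-\Delta_{\mathcal D}$ with Dirichlet conditions is positive. So we can solve the equation there with $v|_{\partial\Omega}=0$. By (7) and (8), $|v|-a\psi$ is subharmonic wherever it is positive. Hence $|v|\le a\psi$ on $\Omega$. Now exhaust $X$ by such domains. By interior estimates, a subsequence of the solutions converges smoothly on compact sets. ∎

**Lemma 4.** *Let $w$ be a smooth vector-valued function on the closed ball of radius $r$ about $y$. Suppose that $|w|\le a$ and $r^2|\Delta w|\le r|\partial w|+a$ there. Then $r|\partial w(y)|\le Ca$, where $C$ is an absolute constant.*

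*Proof.* By scaling, take $r=1$ and $y=0$. Let $L$ be the maximum of $(1-|\xi|)|\partial w(\xi)|$. We may assume $L>0$. Let $\xi$ attain the maximum, and put $d=1-|\xi|$. For $\theta\le\frac12$ we have $|\partial w|\le2L/d$ on the ball of radius $\theta d$ about $\xi$. The gradient estimate for Poisson's equation on this ball [GT, Theorem 3.9] gives, with an absolute $C_0\geq1$,
$$\theta L=\theta d\,|\partial w(\xi)|\le C_0\big(\sup|w|+\theta^2d^2\sup|\Delta w|\big)\le C_0(2a+2\theta^2L).$$
Take $\theta=1/(4C_0)$ and absorb the last term. ∎

*Proof of Theorem 2.* Write $M=M(\mathcal D)$, and choose $\mu\ge1$ with $|M|\le\mu\rho^{-4}$. Let $\varepsilon\in(0,1/\mu]$, to be fixed in Step 3. Put
$$\mu_n=(1-\varepsilon/2)^n\mu,\qquad\delta_n=\varepsilon\mu_n\le1.$$
Then $\sum_n\delta_n=2\mu$, whatever the value of $\varepsilon$. **All constants below are independent of $n$ and $\varepsilon$.**

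Starting from $g_0=1$, we construct smooth maps $g_n:X\to GL_2(\mathbb C)$ such that $M_n=M(g_n\cdot\mathcal D)$ satisfies
$$|M_n|\le\mu_n\rho^{-4}.\tag{11}$$
Given $g_n$ with this property, Lemma 3 provides a Hermitian $v_n$ with
$$\Delta_{g_n\cdot\mathcal D}\,v_n=-2\varepsilon M_n,\qquad|v_n|\le\delta_n\psi\le\delta_n/4.$$
Define
$$g_{n+1}=(1+v_n)^{1/2}g_n.$$
Assume (11) for the indices $0,\dots,n$. Steps 1 and 2 then apply to each of these indices, and Step 3 proves (11) for $n+1$.

**Step 1: the metrics are bounded.** Put $h_n=g_n^\dagger g_n$ and $w_n=g_n^{-1}v_ng_n$. Then
$$h_{n+1}=g_n^\dagger(1+v_n)g_n=h_n+h_nw_n.$$
Since $e^{-\delta_n}\le1+v_n\le e^{\delta_n}$, we get $e^{-\delta_n}h_n\le h_{n+1}\le e^{\delta_n}h_n$. Consequently
$$e^{-2\mu}\le h_n\le e^{2\mu},\qquad|g_n^{\pm1}|\le C,\qquad|w_n|\le C\delta_n\psi.\tag{12}$$

**Step 2: their gradients are bounded.** Put $K_n=1+\sup_Xt|\partial h_n|$, so that $K_0=1$. Rewrite the equation for $v_n$ using the second identity in (3), conjugate it by $g_n^{-1}$, and apply (4). This gives
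$$\sum_j\Big(\bar D_jD_jw_n+\big[h_n^{-1}\bar D_jh_n,\ D_jw_n\big]\Big)=-g_n^{-1}\big(2\varepsilon M_n+[M_n,v_n]\big)g_n.$$
Here $D_j$ and $\bar D_j$ belong to the fixed tame triple $\mathcal D$. The right side has norm at most $C\delta_n\rho^{-4}=C\delta_n\psi^2/t^2$. Also $|h_n^{-1}\bar D_jh_n|\le CK_n/t$. So for some $C_1\ge1$,
$$t^2|\Delta w_n|\le C_1K_n\big(t|\partial w_n|+\delta_n\psi\big).$$

Fix $y\in X$ and let $r=t(y)/(2C_1K_n)$. On the ball of radius $r$ about $y$ we have $C_1K_nr\le t$, and hence $r^2|\Delta w_n|\le r|\partial w_n|+\delta_n\psi$. Lemma 4 with $a=C\delta_n\psi(y)$ now gives
$$t|\partial w_n|\le CK_n\delta_n\psi.$$
This bound is linear in $K_n$. Since $h_{n+1}=h_n+h_nw_n$, it implies $K_{n+1}\le(1+C\delta_n)K_n$. By induction, $K_n\le e^{2C\mu}$. Therefore
$$|w_n|+t|\partial w_n|+|h_{n+1}-h_n|+t|\partial(h_{n+1}-h_n)|\le C\delta_n\psi.\tag{13}$$

**Step 3: the error decreases.** Let $\gamma=(1+v_n)^{1/2}$. Identity (6), applied to the triple $g_n\cdot\mathcal D$ and the map $\gamma$, gives
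$$M_{n+1}=\tfrac12\big(\gamma M_n\gamma^{-1}+\gamma^{-1}M_n\gamma\big)-\varepsilon\gamma^{-1}M_n\gamma^{-1}-\tfrac12\sum_j\xi_j\xi_j^\dagger,$$
where $\xi_j=\gamma^{-1}g_n(D_jw_n)g_n^{-1}\gamma^{-1}$. By (12) and (13), $|\xi_j|\le C\delta_n\psi/t=C\delta_n\rho^{-2}$.

We have $|\gamma^{\pm1}-(1\pm\frac12v_n)|\le C|v_n|^2$, so the terms linear in $v_n$ cancel in the first bracket. Using $|v_n|\le\delta_n\le\varepsilon\mu$, we obtain
$$|M_{n+1}-(1-\varepsilon)M_n|\le C(\delta_n^2+\varepsilon\delta_n)|M_n|+C\delta_n^2\rho^{-4}\le C_2\,\varepsilon^2\mu_n\rho^{-4}.$$
Fix $\varepsilon=\min(1/\mu,\,1/(2C_2))$. Then (11) holds for $n+1$, which completes the induction.

**Step 4: the limit.** By (12) and (13), the $h_n$ converge in $C^1_{\rm loc}$ to some $h=1+u$ with
$$e^{-2\mu}\le h\le e^{2\mu},\qquad|u|+t|\partial u|\le C\psi.$$
Apply (6) to $\mathcal D$ and $g_n$, and let $n\to\infty$. The left side tends to zero. So, in the sense of distributions,
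$$\Delta_{\mathcal D}u=\sum_j(D_ju)h^{-1}(\bar D_ju)-uM-Mu-2M.\tag{14}$$

Rescale the ball of radius $t(y)/2$ about any $y\in X$ to unit size. There $u$, $\partial u$, $h^{-1}$ and all derivatives of the rescaled $B_j$ are bounded independently of $y$. By (14), $\Delta u$ is bounded. So $u$ is bounded in $C^{1,1/2}$ on smaller balls, and then in every $C^j$ by the Schauder estimates.

We can now regard (14) as a *linear* system for $u$, treating $(D_ju)h^{-1}$ as a coefficient. Its rescaled coefficients are bounded in every $C^j$. Its source term $-2M$ has rescaled $C^j$ norms at most $C_j\psi(y)^2$. The interior estimates give
$$t^j|\partial^ju|(y)\le C_j\Big(\sup_{|y'-y|\le t(y)/2}|u(y')|+\psi(y)^2\Big).\tag{15}$$
Hence $u=\mathcal O(\psi)$, and $g=h^{1/2}$ satisfies $g^{\pm1}=1+\mathcal O(\psi)$.

By (6) and (14), $M(g\cdot\mathcal D)=0$. Since $\operatorname{tr}M=0$, the trace of (5) now says that $\Delta\log\det h=0$. As $|\log\det h|\le C\psi$, (MP) gives $\det h=1$. This proves the first assertion.

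**Step 5: faster decay at the boundary.** Assume (10), and let $u_0$ be the traceless part of $u$. It is bounded, and (14) gives $|\Delta_{\mathcal D}u_0|\le C\rho^{-4}\le Cx^{-2}$. So by (7) and (10),
$$\Delta|u_0|\ge2t^{-2}|u_0|-C_3x^{-2}\qquad\text{where }u_0\ne0.$$
By (8), the function $\eta=|u_0|-2C_3b$ satisfies $\Delta\eta\ge2t^{-2}\eta$ wherever it is positive. By (MP), $|u_0|\le2C_3b$.

Also, $\det(1+u)=1$ gives $|\operatorname{tr}u|=|\det u|\le C\psi^2\le Cb$. Thus $|u|\le Cb$, and (15) gives $u=\mathcal O(b)$. Hence $g^{\pm1}=1+\mathcal O(b)$. ∎

## 4. The approximate solution

Fix $m,p,k,q$ as in Theorem 1.

**Proposition 5.** *There are smooth maps $G:X\to SL_2(\mathbb C)$ and $V:X\to SU(2)$ such that $\mathcal D^\circ=G\cdot\mathcal H_m$ has the following properties.*

* (i) *Where $x\le1$, we have $\mathcal D^\circ=\mathcal D^{(k)}+\mathcal O(\psi^2/t)$.*
* (ii) *Where $x\ge1$, we have $V=\mathcal O(1)$ and $\mathcal D^\circ=V\cdot\mathcal D^{(m)}+\mathcal O(\psi^2/t)$. Where $x\ge2$, we also have $\varphi^\circ=V\varphi^{(m)}V^{-1}$.*
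* (iii) *On $W$, we have $\mathcal D^\circ=\mathcal D^{(k)}+\mathcal O(t/x^2)$.*
* (iv) *On $W$, we have $G=\mathsf d(\lambda)(1-qE_+)$, where $\lambda$ does not depend on $q$, and $|\lambda|\to\infty$ as $t\to0$ for each fixed $z\ne0$.*

*Proof.* Write $q=R/z^p$, where $R$ is a polynomial with $R(0)=c_p\ne0$. There are unique polynomials $S,T$ with $z^pS+RT=1$ and $\deg T<p$. Put
$$\Gamma=\begin{pmatrix}z^p&-R\\T&S\end{pmatrix}=(1+z^{-p}TE_-)\,\mathsf d(z^p)\,(1-qE_+).$$
The matrix $\Gamma$ is holomorphic with determinant one on all of $\mathbb C$. The factorization holds for $z\ne0$.

Let $\chi$ be a smooth function on $X$, homogeneous of degree $0$, that equals $1$ on $W$ and $0$ where $t\ge2|z|$. Define smooth maps $X\to SL_2(\mathbb C)$ by
$$G_{\rm in}=\mathsf d(N_k^{-1/2})(1-\chi z^{-p}TE_-)\,\Gamma,\qquad G_{\rm out}=\mathsf d(N_m^{-1/2})(1-\chi qE_+).$$
To glue them, take the polar decomposition
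$$G_{\rm in}G_{\rm out}^{-1}=e^sU,$$
where $s$ is Hermitian and traceless and $U$ takes values in $SU(2)$. Both are smooth on $X$. Let $\beta=\beta(x)$ be a smooth function equal to $1$ for $x\le1$ and to $0$ for $x\ge2$. For $y=(t,z)$, set
$$V(y)=U(x^{\beta-1}y),\qquad G=e^{\beta s}\,V\,G_{\rm out}.$$
Where $x\le1$, we have $G=G_{\rm in}$. Where $x\ge2$, we have $G=VG_{\rm out}$, and $V$ is homogeneous of degree $0$. We check the assertions on four regions.

**The wedge $W$.** Here $\chi=1$, so
$$G_{\rm in}=\mathsf d(z^pN_k^{-1/2})(1-qE_+),\qquad G_{\rm out}=\mathsf d(N_m^{-1/2})(1-qE_+).$$
The map $1-qE_+$ fixes $\mathcal H_m$, and $\mathsf d(z^p)\cdot\mathcal H_m=\mathcal H_k$. Hence $G_{\rm in}\cdot\mathcal H_m=\mathcal D^{(k)}$ and $G_{\rm out}\cdot\mathcal H_m=\mathcal D^{(m)}$ exactly. Moreover
$$e^s=\mathsf d\big(e^{(\ell_m-\ell_k)/2}\big),\qquad V=U=\mathsf d\big((z/|z|)^p\big).$$
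This gives (iv), $V=\mathcal O(1)$ and $s=\mathcal O(t^2/x^2)$. It also gives
$$\mathcal D^\circ=e^{(\beta-1)s}\cdot\mathcal D^{(k)}=e^{\beta s}V\cdot\mathcal D^{(m)}.$$
By (R1), the first expression yields (i) and (iii). The second yields (ii), because $\beta$ vanishes for $x\ge2$ and so $\beta s=\mathcal O(\psi^2)$ where $x\ge1$.

**The part of $Y$ with $x\le1$.** Here $t$, $x$ and $\psi$ are comparable, and
$$G=(1-\chi N_kz^{-p}TE_-)\ \mathsf d(N_k^{-1/2})\,\Gamma.$$
The function $\chi N_kz^{-p}$ is smooth and homogeneous of degree $m+p+1\ge2$. So the first factor and its inverse are $1+\mathcal O(\psi^2)$. Next,
$$z^m\,\Gamma E_+\Gamma^{-1}=z^kE_++z^m\begin{pmatrix}-z^pT&0\\-T^2&z^pT\end{pmatrix}.$$
Therefore $\mathsf d(N_k^{-1/2})\Gamma\cdot\mathcal H_m$ differs from $\mathcal D^{(k)}$ only in its third component, and the difference is
$$z^m\begin{pmatrix}-z^pT&0\\-N_kT^2&z^pT\end{pmatrix}=\mathcal O(x)=\mathcal O(\psi^2/t).$$
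Now (R1) gives (i).

**The part of $Y$ with $x\ge2$.** Here $t$, $x$ and $1/\psi$ are comparable, $V=\mathcal O(1)$ by homogeneity, and
$$G=V\,(1-\chi qN_m^{-1}E_+)\ \mathsf d(N_m^{-1/2}).$$
We have $\chi q=\mathcal O(1/x)$ and $N_m^{-1}=\mathcal O(1/x)$. So the middle factor and its inverse are $1+\mathcal O(\psi^2)$. This factor also commutes with $\varphi^{(m)}$. Now (R1) gives (ii).

**The part of $Y$ with $1\le x\le2$.** This set is compact in $X$, so the estimates hold automatically. ∎

## 5. Proof of Theorem 1

**Existence.** By Proposition 5(i), (ii) and (R2), the triple $\mathcal D^\circ$ is tame and
$$M(\mathcal D^\circ)=\mathcal O(\psi^2/t^2)=\mathcal O(\rho^{-4}).$$
By (iii) and (9),
$$\mathcal D^\circ=Z\cdot\mathcal D^{(0)}+\mathcal O(t/x^2)\quad\text{on }W.\tag{16}$$
Thus $\mathfrak a^\circ_j=-Z\sigma_jZ^{-1}/2t+\mathcal O(t/x^2)$ on $W$. Since $\sum_j|[\sigma_j,v]|^2=8|v|^2$ for traceless $v$, condition (10) holds on $W$. It holds trivially on $Y$, where $2t^{-2}\le4x^{-2}$.

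Let $g$ be given by Theorem 2 for $\mathcal D^\circ$, and let $\Psi_q$ be the pair with triple
$$\mathcal D_q=g\cdot\mathcal D^\circ=gG\cdot\mathcal H_m.$$
This triple is traceless and commuting, and it has $M=0$. So $\Psi_q$ solves (1)–(2). By (R1),
$$\mathcal D_q=\mathcal D^\circ+\mathcal O(\psi/t)\qquad\text{and}\qquad\mathcal D_q=\mathcal D^\circ+\mathcal O(b/t).\tag{17}$$

**Part (a).** A point with $t\le\frac12$ either has $x\le1$, or lies in $W$ and has $x\ge1$. By (i) in the first case and (iii) in the second, $t|\mathcal D^\circ-\mathcal D^{(k)}|\le Ct^2$. Now use (17) and $\psi\le t$.

**Part (b).** The bound on the first term follows from (ii), (17) and $\psi\le1/t$. For the second, (ii) gives
$$|\varphi|/|\varphi^{(m)}|=|gVE_+V^{-1}g^{-1}|\qquad\text{where }x\ge2.$$
This formula also extends the ratio across $z=0$. Its logarithm is bounded in absolute value by $C\psi$, because $g^{\pm1}=1+\mathcal O(\psi)$.

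**Parts (c) and (d).** By (16) and (17), $\mathcal D_q=Z\cdot\mathcal D^{(0)}+\mathcal O(b/t)$ on $W$. This gives (c). The connection of $Z\cdot\mathcal D^{(0)}$ is flat, so (R2) gives $t^2|F|\le Cb$ on $W$. Since $\mathcal D_q$ is tame, $t|\mathfrak a|$ and $t^2|F|$ are bounded on all of $X$. As $b$ is bounded below on $Y$, (d) follows.

**Inequivalence.** Suppose that a gauge transformation $\kappa$ on $X\times\mathbb R$ takes $\Psi_q$ to $\Psi_{q'}$. Neither connection has a $dx_3$ component, so $\kappa$ does not depend on $x_3$. Mark the objects built from $q'$ with primes. The map
$$\Lambda=(g'G')^{-1}\kappa\,gG:X\to SL_2(\mathbb C)$$
fixes $\mathcal H_m$. It is therefore independent of $t$, holomorphic in $z$, and commutes with $E_+$. Hence $\Lambda=\pm(1+fE_+)$ for an entire function $f$. By (iv), on $W$ we have
$$g'^{-1}\kappa g=G'\Lambda G^{-1}=\pm\big(1+\lambda^2(f+q-q')E_+\big).$$
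The left side is bounded, while $|\lambda|\to\infty$ as $t\to0$. So $q'-q=f$ on $\mathbb C\setminus\{0\}$. But $f$ is entire, and $q'-q$ is a polynomial in $1/z$ without constant term. Therefore $q=q'$. ∎

**Remark (the family is continuous).** The map $g$ in Theorem 2 is unique. Indeed, let $\tilde g$ be another. Apply (6) to the triple $g\cdot\mathcal D$ and the map $\tilde gg^{-1}$, and take the trace. This shows that $|\tilde gg^{-1}|^2$ is subharmonic, so (MP) gives $|\tilde gg^{-1}|^2\le2$. A $2\times2$ matrix of determinant one with this property is unitary. As $g$ and $\tilde g$ are positive, they are equal.

The map $G$ depends smoothly on $q$, and all our estimates are locally uniform in $q$. Uniqueness and the Arzelà–Ascoli theorem then show that $q\mapsto\Psi_q$ is continuous in $C^\infty_{\rm loc}$.

## References

[CSZ] H.-D. Cao, X. Sun and Y. Zhang, *The Hermitian-Yang-Mills iteration on stable bundles*, arXiv:2606.20307.

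[Di] P. Dimakis, *The extended Bogomolny equations on $\mathbb R^2\times\mathbb R^+$ with nilpotent Higgs field*, arXiv:2209.11101.

[Do] S. K. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985), 1–26.

[FXYY] J. Fan, Z. Xiong, X. Yang and S.-T. Yau, *Iterative construction of Hermitian-Einstein metrics on stable bundles*, arXiv:2606.30121.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[GW] D. Gaiotto and E. Witten, *Knot invariants from four-dimensional gauge theory*, arXiv:1106.4789.

[HM1] S. He and R. Mazzeo, *The extended Bogomolny equations and generalized Nahm pole boundary condition*, Geom. Topol. 23 (2019), 2475–2517.

[HM2] S. He and R. Mazzeo, *The extended Bogomolny equations with generalized Nahm pole boundary conditions, II*, arXiv:1806.06314.

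[M] R. Mazzeo, *Elliptic theory of differential edge operators I*, Comm. Partial Differential Equations 16 (1991), 1615–1664.

[NR] L. Ni and H. Ren, *Hermitian–Einstein metrics for vector bundles on complete Kähler manifolds*, Trans. Amer. Math. Soc. 353 (2001), 441–456.

[Si] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988), 867–918.

[Su] W. Sun, *On the extended Bogomolny equations on $\mathbb R^2\times\mathbb R^+$ with real symmetry breaking*, arXiv:2306.09577.

[T] C. H. Taubes, *The existence of instanton solutions to the $\mathbb R$-invariant Kapustin-Witten equations on $(0,\infty)\times\mathbb R^2\times\mathbb R$*, arXiv:2102.04290.

[W] E. Witten, *Fivebranes and knots*, Quantum Topol. 3 (2012), 1–137.
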